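\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\nb}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{A short proof of the scaled velocity criteria for the
Navier-Stokes equations near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gustafson, Kang and Tsai showed that a suitable weak solution of the
three-dimensional Navier-Stokes equations is H\"older continuous near a
point of a flat boundary if a scaled $L^{p,q}_{x,t}$ norm of the velocity
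stays small at that point. We prove this by one induction on the local
energy. The proof uses no compactness argument and no $\eps$-regularity
theorem. Apart from standard inequalities and the heat kernel, it relies
on two estimates for the linear Stokes system. It also gives an absolute
smallness constant, and it covers the borderline exponents $q=2$ and
$(p,q)=(3/2,\infty)$ that the original theorem leaves out.
\end{abstract}

\section{Introduction}

This note concerns suitable weak solutions of
\begin{equation}\label{nse}
\pr_tu-\Delta u+(u\cdot\nb)u+\nb\pi=f,\qquad \dv u=0
\qquad\text{in } Q_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^3$ is a domain and $u$ vanishes on a flat portion
$\Gamma$ of $\pr\Omega$ (see Definition \ref{def}). The pressure is
written $\pi$, so that $p$ is always an exponent. For $z=(x,t)$ put
\[
B_{x,r}=\{y:|y-x|<r\},\qquad Q_{z,r}=B_{x,r}\times(t-r^2,t),\qquad
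Q^+_{z,r}=Q_{z,r}\cap Q_T .
\]
The norm of $L^{p,q}(Q)=L^q_tL^p_x(Q)$ is written $\norm{\cdot}_{p,q;Q}$.
We call $z$ a \emph{regular point} if $u$ is uniformly H\"older
continuous in some $Q^+_{z,r}$.

The local regularity theory of \eqref{nse} began with Scheffer \cite{Sch}
and Caffarelli, Kohn and Nirenberg \cite{CKN}. Lin \cite{Lin} gave a proof
by compactness, and Seregin \cite{S02} carried the theory to a flat
boundary. Gustafson, Kang and Tsai \cite[Theorem 1.1]{GKT} then proved
that a point of $\Gamma\times(0,T)$ is regular if a scaled $L^{p,q}$ norm
of the velocity alone is small at all small scales, where
$1\le 3/p+2/q\le2$, $2<q\le\infty$ and $(p,q)\ne(3/2,\infty)$.

Their proof has two stages. The first is a criterion at one scale, which
involves both velocity and pressure. It is obtained from a blow-up lemma,
an iteration of that lemma, and a Campanato estimate. The second stage is
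another iteration, on a sum of velocity and pressure functionals, which
shows that the one-scale criterion is eventually met.

Each stage has since been revisited or has a known alternative. Direct
proofs of boundary $\eps$-regularity are given by Seregin \cite{S03},
Dong and Gu \cite{DG}, and Dong and Wang \cite{DW}. The argument of
\cite{DW} is the closest to ours. It iterates energy and pressure with
different step lengths along superexponentially shrinking radii, and ends
with a Campanato iteration. Criteria in terms of the $L^4$ norm have been
derived from weak-strong uniqueness in \cite{ABP,Li}. In the interior,
\cite{GKT2} shortens the second stage and reaches all $1\le q\le\infty$.
It quotes the one-scale criterion, however, and it bounds the pressure in
terms of $u\otimes u$ by the Calder\'on-Zygmund theorem. The corresponding
linear bound fails in a half-space \cite{KS}.

Our aim is to replace both stages by a single induction on a single
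quantity. We obtain the following form of the theorem.

\begin{thm}[Regularity criteria]\label{TH}
There is an absolute constant $\eps>0$ with the following property. Let
$f\in M_{2,\gamma}(Q_T)$ for some $\gamma>0$, and let $(u,\pi)$ be a
suitable weak solution of \eqref{nse} vanishing on $\Gamma$. Let
\begin{equation}\label{pq}
1\le\frac3p+\frac2q\le2,\qquad 2\le q\le\infty .
\end{equation}
If $z\in(\Gamma\cup\Omega)\times(0,T)$ and
\begin{equation}\label{small}
\limsup_{r\to0_+}\ r^{-(\frac3p+\frac2q-1)}\norm{u}_{p,q;Q^+_{z,r}}\le\eps,
\end{equation}
then $z$ is a regular point.
\end{thm}

\noindent{\bf Comments for Theorem \ref{TH}.}
\begin{enumerate}
\item The theorem contains \cite[Theorem 1.1]{GKT} and its interior
version. There $\eps$ depends on $p$, $q$, $\gamma$ and the norm of $f$.

\item The range \eqref{pq} is closed. The endpoints $(3/2,\infty)$ and
$(3,2)$ are excluded in \cite{GKT}, whose method would need Stokes
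estimates with an exponent equal to $1$. In the interior they are covered
by \cite{GKT2}. We have not found them in the literature for boundary
points. We do not treat $q<2$ or curved boundaries.

\item The integrability of the pressure need not be matched to $(p,q)$.
Any exponent above $1$ will do.

\item We quote no regularity result for the nonlinear equations. The two
results quoted, Lemmas \ref{global} and \ref{local}, are linear.
Estimates of the same two kinds are also quoted in \cite{GKT}.
\end{enumerate}

The proof runs as follows. We split the pressure once, at a fixed scale.
One part is regular in space and is absorbed into the force. The other is
the half-space Stokes pressure generated by $f-(u\cdot\nb)u$. At any given
scale, this part is controlled by the velocity and the force at the larger
scales (Lemma \ref{pressure}). So the pressure never has to be iterated,
and the local energy inequality gives $E(r)\le(Mr)^{4/3}$ for the scaled
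energy $E$ by induction (Proposition \ref{decay}). The induction works at
every center near $z$, whether on the boundary or not. The smallness it
needs comes from \eqref{small} at the larger scales and from the induction
hypothesis at the smaller ones. The resulting decay is fast enough for
H\"older continuity to follow from the heat equation.

Most of the individual devices are known. The backward heat kernel as a
test function goes back to \cite{Sch,CKN}, and we use it as in
\cite{K,DW}. An induction that draws on all larger scales, with the
pressure summed over annuli, appears in the interior in \cite{CKN}. So
does the subtraction of the mean of $|u|^2$ in the flux term. The
splitting of the pressure into forced and homogeneous Stokes parts is
Seregin's \cite{S02}. Interpolation in the pressure term between the
energy and a small mixed norm is used in \cite[Section 4]{DW}. Heat
potentials of Morrey data are used in the interior theory in \cite{K} and
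\cite[Chapter 13]{LR}. Our contribution is the way these are combined:
Lemma \ref{pressure}, the one pair of Stokes exponents that serves for all
$(p,q)$, and the merging of the two stages.

Section 2 contains the definitions, an interpolation lemma and the linear
estimates. Theorem \ref{TH} is proved in Section 3. The Appendix proves a
standard lemma on the heat equation.

\section{Preliminaries}

The letter $N$ denotes a constant that may vary from line to line. It is
absolute unless its dependence is indicated.

By a flat portion we mean a relatively open set $\Gamma\subset\pr\Omega$
such that every sufficiently small ball centered at a point of $\Gamma$
meets $\Omega$ in a half-ball. The parabolic Morrey space
$M_{2,\gamma}(Q_T)$ consists of the $f$ for which $r^{4-2\gamma}$ times
the mean of $|f|^2$ over $Q^+_{z_0,r}$ is bounded, uniformly in
$z_0\in\overline{Q_T}$ and $r>0$. We use only the consequence
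\begin{equation}\label{morrey}
\norm{f}_{2,2;Q^+_{z_0,r}}\le N(f)\,r^{\frac12+\gamma}.
\end{equation}

\begin{defi}\label{def}
The pair $(u,\pi)$ is a \emph{suitable weak solution} of \eqref{nse}
vanishing on $\Gamma$ if the following hold.
\begin{itemize}
\item[(a)] $u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}(\Omega))$.
For some $\ell>1$, the functions $|\pi|^\ell$ and $\pi u$ are integrable
on compact subsets of $(\Omega\cup\Gamma)\times[0,T]$.
\item[(b)] \eqref{nse} holds in distributions, and $u=0$ on
$\Gamma\times(0,T)$.
\item[(c)] For every nonnegative $\phi\in C_0^\infty(\R^3\times\R)$ that
vanishes near $\R^3\times\{0\}$ and near
$(\pr\Omega\setminus\Gamma)\times[0,T]$, and for almost every
$\tau\in(0,T)$,
\begin{multline}\label{lei}
\int_\Omega(|u|^2\phi)(\cdot,\tau)+2\int_0^\tau\!\!\int_\Omega|\nb u|^2\phi\\
\le\int_0^\tau\!\!\int_\Omega\Big(|u|^2(\pr_t\phi+\Delta\phi)
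+(|u|^2+2\pi)\,u\cdot\nb\phi+2f\cdot u\,\phi\Big).
\end{multline}
\end{itemize}
\end{defi}

\begin{rem}
In \cite{GKT} the pressure is required to lie in $L^{\kappa^*,\lambda}$,
with $3/\kappa^*+2/\lambda=3$ and $1<\lambda<2$, and further conditions
are placed on $\nb^2u$ and $\nb\pi$. Such solutions satisfy (a) for every
choice of $\lambda$. Indeed, by \eqref{energyclass} below, $u$ lies
locally in the space dual to $L^{\kappa^*,\lambda}$.
\end{rem}

Near the point under study we choose coordinates in which $\Omega$ agrees
with $\R^3_+=\{y_3>0\}$. For an interior point, the plane $y_3=0$ is
simply placed far away. Accordingly, from now on, for $z_0=(x_0,t_0)$ with
$x_0\in\overline{\R^3_+}$, we write
\[
B^+_{x_0,r}=B_{x_0,r}\cap\R^3_+,\qquad
Q^+_{z_0,r}=B^+_{x_0,r}\times(t_0-r^2,t_0).
\]
The set $B^+_{x_0,r}$ is convex and contains a ball of radius $r/2$. Hence
the Sobolev and Poincar\'e inequalities hold on it, in scaled form, with
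constants independent of $x_0$ and $r$.

Fix $p,q$ with
\begin{equation}\label{line}
\frac3p+\frac2q=2,\qquad 2\le q\le\infty .
\end{equation}
With all norms taken over $Q^+_{z_0,r}$, define
\begin{gather*}
E(z_0,r)=r^{-1}\big(\norm{u}_{2,\infty}^2+\norm{\nb u}_{2,2}^2\big),\qquad
G(z_0,r)=r^{-1}\norm{u}_{p,q},\\
U(z_0,r)=r^{-\frac34}\norm{u}_{\frac{12}5,4},\qquad
[g](z_0,r)=r^{-\frac54}\norm{g}_{\frac{12}{11},\frac43}.
\end{gather*}
The last functional will be applied to forces and to pressure gradients.
All four are invariant under the scaling that replaces $u$, $\pi$, $g$ by
$\mu u$, $\mu^2\pi$, $\mu^3g$, evaluated at $(\mu y,\mu^2\tau)$. We drop
$z_0$, and sometimes $r$, when there is no ambiguity.

\begin{lemm}\label{interp}
For every $z_0$ and $r$,
\begin{equation}\label{int}
G\le NE^{\frac12},\qquad U^2\le NGE^{\frac12},\qquad
\big[\,|u||\nb u|\,\big]\le UE^{\frac12}.
\end{equation}
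\end{lemm}

\begin{proof}
Take $r=1$. If $3/a+2/b=3/2$ and $2\le b\le\infty$, the H\"older and
Sobolev inequalities give
\begin{equation}\label{energyclass}
\norm{u}_{a,b}\le\norm{u}_{2,\infty}^{1-2/b}\norm{u}_{6,2}^{2/b}
\le NE^{\frac12}.
\end{equation}
For $b=q$ we have $a\ge p$, which proves the first inequality. The
exponents given by $1/a=5/6-1/p$ and $1/b=1/2-1/q$ are also admissible in
\eqref{energyclass}, and
$U^2=\norm{|u|^2}_{\frac65,2}\le\norm{u}_{p,q}\norm{u}_{a,b}$. This proves
the second. The third is H\"older's inequality, since
$\frac5{12}+\frac12=\frac{11}{12}$ and $\frac14+\frac12=\frac34$.
\end{proof}

We turn to the Stokes system
\begin{equation}\label{stokes}
\pr_tv-\Delta v+\nb\sigma=g,\qquad\dv v=0,\qquad v|_{y_3=0}=0 .
\end{equation}
The first estimate is maximal regularity in the half-space, due to Giga
and Sohr \cite[Theorem 2.8]{GS}. We need it for one pair of exponents.

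\begin{lemm}\label{global}
Let $I$ be a time interval of length $R^2$, and let $\norm{\cdot}$ be the
norm of $L^{\frac{12}{11},\frac43}(\R^3_+\times I)$. If $\norm g<\infty$,
then \eqref{stokes} has a unique solution $(v,\nb\sigma)$ in
$\R^3_+\times I$ with zero initial velocity for which the left side below
is finite, and
\[
\norm{\pr_tv}+\norm{\nb^2v}+R^{-1}\norm{\nb v}+\norm{\nb\sigma}
\le N\norm{g}.
\]
\end{lemm}

The bound for $\nb v$ follows from the others, because
$\norm v\le R^2\norm{\pr_tv}$ and $\norm{\nb v}^2\le N\norm v\norm{\nb^2v}$.

If $g$ has bounded support, we start from rest at any time before the
support and call $\sigma$ the \emph{pressure generated by $g$}. By
uniqueness, $\nb\sigma$ is independent of the starting time and linear in
$g$, and its values before a time $t_0$ depend only on the values of $g$
before $t_0$.

The second estimate is Seregin's local bound \cite{S00,S09}. We take it
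from \cite[Theorems 2.3 and 2.5]{SS}, applied in succession, and restate
it for an arbitrary center.

\begin{lemm}\label{local}
Let $1<a\le s<\infty$ and $1<b<\infty$. Suppose that
$v,\nb v,\sigma\in L^{a,b}(Q^+_{z_0,\rho})$ and that \eqref{stokes} holds
in $Q^+_{z_0,\rho}$, in distributions, with $g=0$. Then
\[
\norm{\nb\sigma}_{s,b;Q^+_{z_0,\rho/16}}
\le N(a,b,s)\,\rho^{\frac3s-\frac3a-1}
\big(\norm{\nb v}_{a,b;Q^+_{z_0,\rho}}+\norm{\sigma}_{a,b;Q^+_{z_0,\rho}}\big).
\]
\end{lemm}

\begin{proof}
The cited theorems give this inequality, with $\rho/4$ in place of
$\rho/16$, when $x_0$ lies on the plane $y_3=0$. For general $x_0$, scale
to $\rho=1$. If $x_0$ is within $1/8$ of the plane, let $x'$ be its
projection. Then $B_{x_0,1/16}\subset B_{x',7/32}$ and
$B_{x',7/8}\subset B_{x_0,1}$, so the cited inequality at $x'$ with radius
$7/8$ applies. Otherwise $\sigma$ is harmonic in $B_{x_0,1/8}$ for almost
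every time, and the interior gradient estimate gives the result.
\end{proof}

The last lemma of this section is proved in the Appendix.

\begin{lemm}\label{heat}
Let $z=(x,t)$ with $x_3=0$ or $x_3>d$, and let $0<\alpha<1$. Suppose that
$u,\nb u\in L^2(Q^+_{z,d})$, that $u=0$ on $y_3=0$, and that
$\pr_tu-\Delta u=F$ in $Q^+_{z,d}$, where
\[
\int_{Q_{z_0,r}\cap Q^+_{z,d}}|F|\le Lr^{3+\alpha}
\qquad\text{for all } z_0\in\overline{Q^+_{z,d}},\ r>0 .
\]
Then $u$ is uniformly H\"older continuous in $Q^+_{z,d/2}$.
\end{lemm}

\section{Local boundary regularity}

We begin with the pressure estimate. It is linear, and its hypothesis
involves only the scales above $r$.

\begin{lemm}\label{pressure}
Let $g\in L^{\frac{12}{11},\frac43}(\R^3_+\times\R)$ have bounded support,
and let $\sigma$ be the pressure it generates. Let $0\le\beta\le4/3$ and
$r>0$. If $[g](z_0,\rho)\le L\rho^\beta$ for all $\rho\ge r$, then
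\[
[\nb\sigma](z_0,r)\le NLr^\beta .
\]
\end{lemm}

\begin{proof}
By scaling we may take $r=1$. Put $\rho_k=16^k$ and
$Q_k=Q^+_{z_0,\rho_k}$. Unlabelled norms are those of
$L^{\frac{12}{11},\frac43}$. For times before $t_0$, write $g$ as the
finite sum $\sum_{k\ge0}g_k$, where $g_0=g1_{Q_1}$ and
$g_k=g1_{Q_{k+1}\setminus Q_k}$ for $k\ge1$. Then
\[
\norm{g_k}\le L\rho_{k+1}^{\frac54+\beta}\le NL\rho_k^{\frac{31}{12}} .
\]
Let $(v_k,\sigma_k)$ be the solution given by Lemma \ref{global} for the
force $g_k$ on the interval $(t_0-\rho_{k+1}^2,t_0)$. Normalize $\sigma_k$
to have mean zero on $B^+_{x_0,\rho_k}$ at each time. On $Q_0$ we have
$\nb\sigma=\sum_k\nb\sigma_k$, and $\norm{\nb\sigma_0}\le NL$.

Let $k\ge1$. Lemma \ref{global} and the Poincar\'e inequality give
\[
\norm{\nb v_k}_{Q_k}+\norm{\sigma_k}_{Q_k}\le N\rho_k\norm{g_k}.
\]
Since $g_k=0$ in $Q_k$, Lemma \ref{local} applies there with
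$(a,b,s)=(\frac{12}{11},\frac43,24)$. As $Q_0\subset Q_{k-1}$, we obtain
\[
\norm{\nb\sigma_k}_{Q_0}\le N\norm{\nb\sigma_k}_{24,\frac43;Q_{k-1}}
\le N\rho_k^{\frac18-\frac{11}4}\norm{g_k}\le NL\rho_k^{-\frac1{24}} .
\]
Summing over $k$ finishes the proof.
\end{proof}

Now let $(u,\pi)$ be a suitable weak solution, and let
$z=(x,t)\in(\Gamma\cup\Omega)\times(0,T)$. After a rigid motion and a
sufficiently large magnification, we may assume that
\begin{equation}\label{normal}
\begin{gathered}
\Omega\cap B_{x,33}=B^+_{x,33},\qquad
\pr\Omega\cap B_{x,33}\subset\Gamma,\qquad t>33^2,\\
x_3=0\quad\text{or}\quad x_3>33 .
\end{gathered}
\end{equation}
These operations preserve Definition \ref{def} and the class
$M_{2,\gamma}$. We may also assume $\ell\le12/11$. Set
\[
g=\big(f-(u\cdot\nb)u\big)1_{Q^+_{z,32}} .
\]
By \eqref{morrey} and \eqref{int}, $g\in L^{\frac{12}{11},\frac43}$. Let
$\pi_1$ be the pressure generated by $g$, normalized to have mean zero on
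$B^+_{x,32}$, and let $v$ be the corresponding velocity. Put
\begin{gather*}
\pi_2=\pi-\pi_1,\qquad h=f-\nb\pi_2,\\
P(z_0,r)=[\nb\pi_1](z_0,r),\qquad
H(z_0,r)=r^{-\frac12}\norm{h}_{2,1;Q^+_{z_0,r}} .
\end{gather*}
The functional $H$ is also scaling invariant. From here on the center
$z_0$ lies in $\overline{Q^+_{z,1}}$, so that
$Q^+_{z_0,r}\subset Q^+_{z,2}$ for $r\le1$.

\begin{lemm}\label{data}
Let $\alpha=\min\{\gamma,1-1/\ell\}\le1/12$. There is a constant $K$,
which depends on $u,\pi,f$ but not on $z_0$, such that
\begin{equation}\label{K}
H(\rho)\le K\rho^{1+\alpha},\qquad
[g](\rho)\le U(\rho)E^{\frac12}(\rho)+K\rho^{1+\alpha}
\qquad(0<\rho\le1),
\end{equation}
and $[g](\rho)\le K$ for $\rho\ge1$.
\end{lemm}

\begin{proof}
The pair $(u-v,\pi_2)$ solves \eqref{stokes} with zero force in
$Q^+_{z,32}$. The functions $u-v$, $\nb(u-v)$ and $\pi_2$ lie in $L^\ell$
there. Define $s\ge36$ by $3/s=1-1/\ell$. Lemma \ref{local} gives
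$\nb\pi_2\in L^{s,\ell}(Q^+_{z,2})$. For $\rho\le1$, H\"older's inequality
on $Q^+_{z_0,\rho}$ and \eqref{morrey} yield
\begin{gather*}
\rho^{-\frac12}\norm{\nb\pi_2}_{2,1}
\le N\rho^{2-\frac1\ell}\norm{\nb\pi_2}_{s,\ell;Q^+_{z,2}},\\
\rho^{-\frac12}\norm{f}_{2,1}+[f](\rho)
\le N\rho^{\frac12}\norm{f}_{2,2}\le N(f)\rho^{1+\gamma}.
\end{gather*}
Together with the last inequality in \eqref{int}, this proves \eqref{K}.
For $\rho\ge1$, $[g](\rho)$ is at most the global norm of $g$.
\end{proof}

Next we write the local energy inequality in terms of these functionals.

\begin{lemm}\label{energy}
For $0<r\le1$ and $0<\theta\le1/2$,
\[
E(\theta r)\le N\theta^2E(r)
+N\theta^{-2}\big(U^2E^{\frac12}+UP+E^{\frac12}H\big)(r).
\]
\end{lemm}

\begin{proof}
Scale to $r=1$. Fix $\chi\in C_0^\infty(B_{x_0,1}\times(t_0-1,t_0+1))$
with $0\le\chi\le1$ and $\chi=1$ on $Q_{z_0,1/2}$. For $\tau\le t_0$ let
$\phi=\chi\Psi$, where
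\[
\Psi(y,\tau)=(\theta^2+t_0-\tau)^{-\frac32}
\exp\Big(-\frac{|y-x_0|^2}{4(\theta^2+t_0-\tau)}\Big),
\]
and cut $\phi$ off smoothly after $t_0$. We have $\pr_t\Psi+\Delta\Psi=0$.
On $Q_{z_0,1}\setminus Q_{z_0,1/2}$, both $\Psi$ and $\nb\Psi$ are bounded
independently of $\theta$. Therefore $\phi\ge\theta^{-3}/N$ on
$Q_{z_0,\theta}$, and on $Q_{z_0,1}$
\[
\phi+|\nb\phi|\le N\theta^{-4},\qquad|\pr_t\phi+\Delta\phi|\le N .
\]

Let $\Pi=|u|^2+2\pi_1$, and let $\bar\Pi(\tau)$ be its mean over
$B^+_{x_0,1}$. For almost every time, $\phi u\in W^{1,2}_0(B^+_{x_0,1})$
and $\dv(\phi u)=u\cdot\nb\phi$. Integrating by parts in space,
\[
\int\big((|u|^2+2\pi)\,u\cdot\nb\phi+2f\cdot u\,\phi\big)\,dy
=\int\big((\Pi-\bar\Pi)\,u\cdot\nb\phi+2h\cdot u\,\phi\big)\,dy .
\]
Thus \eqref{lei} gives
\[
\theta^{-2}E(\theta)\le NE(1)+N\theta^{-4}\int_{Q^+_{z_0,1}}
\big(|u||\Pi-\bar\Pi|+|u||h|\big).
\]
The integral of $|u||h|$ is at most $E^{\frac12}H$. For the other term,
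the H\"older and Sobolev-Poincar\'e inequalities and \eqref{int} give
\[
\int_{Q^+_{z_0,1}}|u||\Pi-\bar\Pi|
\le U\norm{\Pi-\bar\Pi}_{\frac{12}7,\frac43}
\le NU\norm{\nb\Pi}_{\frac{12}{11},\frac43}
\le NU\big(UE^{\frac12}+P\big).\qedhere
\]
\end{proof}

In the product $UP$, the norm $U$ enters twice: once explicitly, and once
through the force that generates $\pi_1$. By \eqref{int}, each occurrence
supplies a factor $G^{1/2}$. This is the reason for the exponents
$(\frac{12}5,4)$ and $(\frac{12}{11},\frac43)$, and it is what closes the
following induction.

\begin{prop}\label{decay}
There is an absolute constant $\eps_0\in(0,1)$ such that, if
\eqref{normal} holds and $G(z,r)\le\eps_0$ for $0<r\le2$, then for some
$M\ge1$ and $d\in(0,1]$
\begin{equation}\label{goal}
E(z_0,\rho)\le(M\rho)^{\frac43}
\end{equation}
for all $z_0\in\overline{Q^+_{z,d}}$ and $0<\rho\le1$.
\end{prop}

\begin{proof}
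Let $\theta\in(0,1/2]$ be an absolute constant, to be fixed at the end,
and put $\eps_0=\theta^4$. No constant $N$ below depends on $\theta$.
Choose $M\ge1$, and then $d$, so that
\begin{equation}\label{M}
K\le\eps_0M^{\frac23},\qquad
2\theta^{-1}E(z,2)\le(M\theta)^{\frac43},\qquad
(Md)^{\frac23}=\eps_0 .
\end{equation}
Fix $z_0\in\overline{Q^+_{z,d}}$. We show by induction on $k\ge1$ that
\eqref{goal} holds for $\theta^k\le\rho\le1$. The case $k=1$ follows from
$Q^+_{z_0,\rho}\subset Q^+_{z,2}$ and the second condition in \eqref{M}.

Assume the claim for $k$, and let $\theta^k\le r\le\theta^{k-1}$. We must
prove \eqref{goal} at the radius $\theta r$. First,
\begin{equation}\label{Gsmall}
G(z_0,\rho)\le N\eps_0\qquad(r\le\rho\le1).
\end{equation}
Indeed, if $\rho\ge d$, then $Q^+_{z_0,\rho}\subset Q^+_{z,2\rho}$, so
$G(z_0,\rho)\le2G(z,2\rho)\le2\eps_0$. If $\rho<d$, then \eqref{int} and
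the induction hypothesis give $G(z_0,\rho)\le N(Md)^{2/3}=N\eps_0$.

All functionals are now centered at $z_0$. By \eqref{int}, \eqref{Gsmall}
and the induction hypothesis,
\[
U(\rho)\le N\eps_0^{\frac12}(M\rho)^{\frac13}\qquad(r\le\rho\le1).
\]
Since $K\le\eps_0^{1/2}M$, Lemma \ref{data} shows that
$[g](\rho)\le N\eps_0^{1/2}M\rho$ for every $\rho\ge r$. Lemma
\ref{pressure} with $\beta=1$ then gives
\[
P(r)\le N\eps_0^{\frac12}Mr .
\]
Also $H(r)\le Kr\le\eps_0(Mr)^{2/3}$. So each of $U^2E^{1/2}$, $UP$ and
$E^{1/2}H$ is at most $N\eps_0(Mr)^{4/3}$ at the radius $r$. By Lemma
\ref{energy},
\[
E(\theta r)\le N_0\big(\theta^2+\theta^{-2}\eps_0\big)(Mr)^{\frac43}
=2N_0\theta^{\frac23}(M\theta r)^{\frac43},
\]
where $N_0$ is absolute. Fixing $\theta$ with $2N_0\theta^{2/3}\le1$
completes the induction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TH}]
Take $\eps=\eps_0/4$. Given $(p,q)$ as in \eqref{pq}, lower $p$ until
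\eqref{line} holds, and define $G$ with the lowered exponent. H\"older's
inequality in space costs a factor of at most $(4\pi/3)^{2/3}<3$, so
\eqref{small} gives $G(z,r)\le\eps_0$ for all small $r$. After
magnification, \eqref{normal} holds and $G(z,r)\le\eps_0$ for $r\le2$.
Hence Proposition \ref{decay} applies.

Let $z_0\in\overline{Q^+_{z,d}}$. The constants $K_i$ below do not depend
on $z_0$ or on the radius. By \eqref{int} and \eqref{goal},
\[
U(\rho)E^{\frac12}(\rho)\le NE(\rho)\le K_1\rho^{1+\alpha}
\qquad(0<\rho\le1).
\]
So Lemma \ref{data} gives $[g](\rho)\le K_2\rho^{1+\alpha}$ for all
$\rho>0$. Lemma \ref{pressure} with $\beta=1+\alpha$ gives
$P(r)\le NK_2r^{1+\alpha}$ for all $r>0$.

In $Q^+_{z,2}$ we have $\pr_tu-\Delta u=F$, where
$F=h-(u\cdot\nb)u-\nb\pi_1$. By H\"older's inequality, for $r\le1$,
\[
\int_{Q^+_{z_0,r}}|F|\le Nr^2\big(H+UE^{\frac12}+P\big)(r)
\le K_3r^{3+\alpha}.
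\]
In particular $\int_{Q^+_{z,d}}|F|\le K_3$, so the hypothesis of Lemma
\ref{heat} holds for $r>1$ as well. That lemma shows that $u$ is uniformly
H\"older continuous in $Q^+_{z,d/2}$.
\end{proof}

As in \cite{GKT}, the criterion recovers local regularity under the
Prodi-Serrin conditions. The case $(\infty,2)$ is now included.

\begin{cor}
Let $(u,\pi)$, $f$ and $z$ be as in Theorem \ref{TH}. In place of
\eqref{small}, assume that $u\in L^{p,q}(Q^+_{z,r_0})$ for some $r_0>0$,
where $3/p+2/q=1$ and $3<p\le\infty$. Then $z$ is a regular point.
\end{cor}

\begin{proof}
Since $2\le q<\infty$, the norm $\norm{u}_{p,q;Q^+_{z,r}}$ tends to zero
with $r$. So \eqref{small} holds.
\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{heat}]
If $x_3=0$, extend $u$ and $F$ to $Q_{z,d}$ as odd functions of $y_3$.
The equation persists. To see this, note that only the odd part $\psi$ of
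a test function contributes. Cut $\psi$ off in the layer $y_3<\delta$.
Since $|\psi|\le N(\psi)y_3$, the gradients of the cut-off functions stay
bounded, and we may let $\delta\to0$ in the weak formulation on
$Q^+_{z,d}$ by dominated convergence. If $x_3>d$, no extension is needed.
In both cases set $F=0$ outside $Q_{z,d}$.

For $\zeta=(y,\tau)$ write $|\zeta|=|y|+|\tau|^{1/2}$. Suppose a closed
ball of radius $r$ in this metric meets $\overline{Q^+_{z,d}}$. The
intersection then lies in $\overline{Q_{z_0,2r}}$, where $z_0$ is any
point of the intersection with the latest time. Hence
\begin{equation}\label{balls}
\int_{|\zeta-\zeta_0|\le r}|F|\,d\zeta\le NLr^{3+\alpha}
\qquad\text{for all }\zeta_0\in\R^3\times\R,\ r>0 .
\end{equation}

Let $W$ be the heat kernel, extended by zero to negative times, and let
$V=W*F$. We have $|W(\zeta)|\le N|\zeta|^{-3}$, and
$|W(\zeta+\eta)-W(\zeta)|\le N|\eta||\zeta|^{-4}$ when
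$|\zeta|\ge2|\eta|$. The first bound, \eqref{balls} and $F\in L^1$ show
that $V$ is bounded. If $|\zeta_1-\zeta_2|=\delta$, then
\begin{align*}
|V(\zeta_1)-V(\zeta_2)|
&\le N\sum_{i=1}^2\int_{|\zeta-\zeta_i|\le3\delta}
\frac{|F|\,d\zeta}{|\zeta-\zeta_i|^3}
+N\delta\int_{|\zeta-\zeta_1|>2\delta}\frac{|F|\,d\zeta}{|\zeta-\zeta_1|^4}\\
&\le NL\sum_{j\le2}(2^j\delta)^\alpha
+NL\delta\sum_{j\ge1}(2^j\delta)^{\alpha-1}
\le N(\alpha)L\delta^\alpha ,
\end{align*}
where we applied \eqref{balls} on dyadic shells. Finally,
$u-V\in L^2(Q_{z,d})$ solves the homogeneous heat equation, so its
derivatives are bounded in $Q_{z,d/2}$. Thus $u$ is uniformly H\"older
continuous there.
\end{proof}

\end{document}
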